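\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{maindef}{Definition}
\newtheorem{mainrem}{Remark}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title[Least valuations]{The least valuation of exponential sums in several variables, and Artin-Schreier varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be any finite field, of characteristic $p$. For all $n$ and $d$, we give a closed formula for the least $p$-adic valuation of the additive exponential sum of a polynomial of degree at most $d$ in $n$ variables over $k$. The formula involves a devil's staircase evaluated at $n/d$. For $n=1$ it reduces to a theorem of Blache.

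The same staircase sharpens the Newton polytope bound of Adolphson and Sperber. It also gives the least valuation for sums over affine varieties with equations of given degrees, and for characters of any $p$-power order; this last result contains the theorem of Ax and Katz. As an application, we obtain the generic first slope of Artin-Schreier varieties in every dimension and every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k=\F_q$ be the field with $q=p^m$ elements. The prime $p$ is arbitrary, and may be $2$. To a polynomial $f\in k[x_1,\ldots,x_n]$ we attach the sum
$$S(f):=\sum_{x\in k^n}\zeta_p^{\Tr_{k/\F_p}f(x)}\in\Z_p[\zeta_p],$$
where $\zeta_p$ is a root of unity of order $p$. Choosing another non trivial additive character amounts to multiplying $f$ by a constant. Write $v_q$ for the valuation with $v_q(q)=1$. We ask for the least value of $v_q(S(f))$ when the degree of $f$ is at most $d$.

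The classical estimate is $v_q(S(f))\geq n/d$, due to Sperber \cite{sp} and Adolphson and Sperber \cite{as}. Moreno and Moreno's reduction to the prime field \cite{mm} gives $v_q(S(f))\geq n/\sigma_p(f)$, where $\sigma_p(f)$ is the largest total sum of the base $p$ digits of the exponents in a monomial of $f$. Moreno, Shum, Castro and Kumar \cite{msck} showed that the exact answer is the minimum of an integer program modulo $q-1$. Blache \cite{dens} studied this minimum as the field varies, under the name of $p$-density, and Phigareau \cite{ph} has recently extended this approach to twisted sums. There remains the problem of solving the program.

For $n=1$, the best bound valid over all finite fields of characteristic $p$ is known. Scholten and Zhu treated the cases $p=2$ \cite{sz} and $p>2d$ \cite{sz2}. For odd $p$ and $d\geq\frac{p-1}{2}$ prime to $p$, Blache \cite[Theorem 1]{val} proved that it equals
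\begin{equation}
\label{blache}\tag{B}
\left\{
\begin{array}{ccl}
\frac{1}{b(p-1)} & \textrm{if} & p^b-1\leq d\leq p^{b+1}-p-1,\ b\geq 1,\\[3pt]
\frac{2}{(2b+1)(p-1)} & \textrm{if} & p^{b+1}-p+1\leq d\leq p^{b+1}-2,\ b\geq 1,\\[3pt]
\frac{2}{p-1} & \textrm{if} & \frac{p-1}{2}\leq d\leq p-2,
\end{array}
\right.
\end{equation}
and he stated without proof a version over a fixed field \cite[Remark 1]{val}. In several variables there are asymptotic results for large $p$; see Ren \cite{ren} and the references there for toric sums. We know of no earlier formula covering all characteristics.

In this paper we answer the question for all $q$, $n$ and $d$. The answer depends on a single function.

\begin{maindef}
For real numbers $t$ and $\omega\geq 0$, we set
$$\Phi(t):=(p-1)\sum_{j\geq 1}\frac{\lfloor jt\rfloor}{p^{j+1}},\qquad \rho(\omega):=\min\{t\in\R,\ \Phi(t)\geq\omega\}.$$
\end{maindef}

\begin{mainthm}
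\label{degree}
For any $q=p^m$ and any $n,d\geq 1$, we have
$$\min\left\{v_q(S(f)),\ f\in k[x_1,\ldots,x_n],\ \deg f\leq d\right\}=\frac{\lceil m\rho(n/d)\rceil}{m(p-1)}.$$
When $d\geq 2$, the minimum is reached by a polynomial of degree exactly $d$.
\end{mainthm}

The function $\rho$ is a devil's staircase, with one step at each positive rational height. For a fraction $a/b>0$ in lowest terms, we have
\begin{equation}
\label{step}\tag{S}
\rho(\omega)=\frac ab\iff \frac{K-1+\frac1p}{p^b-1}\leq\omega\leq\frac{K}{p^b-1},\quad\textrm{where } K=\sum_{j=1}^b\left(\left\lfloor\frac{ja}{b}\right\rfloor-\left\lfloor\frac{(j-1)a}{b}\right\rfloor\right)p^{b-j}.
\end{equation}
We shall see that $\rho(n/d)$ is rational, with denominator at most $1+2\log_pd$, so that it is easily computed. The three lines of (\ref{blache}) are the steps of heights $\frac1b$, $\frac{2}{2b+1}$ and $2$. When $n$ is allowed to vary, every step occurs. Here are some values for $p=2$; the second row uses the largest $\sigma_2(f)$ possible in degree $d$.
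$$\begin{array}{l|cccc}
(n,d) & (2,11) & (3,6) & (3,7) & (4,9)\\ \hline
\textrm{Adolphson-Sperber} & 2/11 & 1/2 & 3/7 & 4/9\\
\textrm{Moreno-Moreno} & 2/5 & 3/4 & 3/5 & 2/3\\
\rho(n/d) & 1/2 & 1 & 2/3 & 3/4
\end{array}$$

The lower bound holds for any Newton polytope. Assume that every variable occurs in $f$. Let $\Delta$ be the convex hull of the origin and the exponents of $f$, and let $\omega(\Delta)$ be the least $t>0$ such that $t\Delta$ contains a point with positive integer coordinates. Adolphson and Sperber \cite[Theorem 1.2]{as} proved that $v_q(S(f))\geq\omega(\Delta)$.

\begin{mainthm}
\label{polytope}
With these notations, we have
$$v_q(S(f))\geq\frac{\lceil m\rho(\omega(\Delta))\rceil}{m(p-1)}.$$
\end{mainthm}

We have $\rho(\omega)>(p-1)\omega$ unless $(p-1)\omega$ is an integer. Outside this case, the bound of \cite{as} is thus improved by an amount which stays away from zero as $m$ grows. By Theorem \ref{degree}, there is no better bound in terms of $q$ and $\omega(\Delta)$.

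We can also impose equations, and allow characters of higher order. Let $\Z_q$ be the ring of Witt vectors of $k$, and $\hat x$ the Teichm\"uller lift of $x$. Fix $l\geq 1$ and a root of unity $\zeta$ of order $p^l$. For $f\in\Z_q[x_1,\ldots,x_n]$ and the affine variety $V$ defined by $g_1,\ldots,g_s\in k[x_1,\ldots,x_n]$, set
$$S(V,f):=\sum_{x\in V(k)}\zeta^{\Tr_{\Z_q/\Z_p}f(\hat x)}.$$

\begin{mainthm}
\label{variety}
Let $d\geq 1$, $s\geq 0$ and $d_1\geq\cdots\geq d_s\geq 1$, with the convention $d_1=0$ if $s=0$. Put
$$\omega:=\min_{h\in\N}\left(p^{l-1}h+\frac1d\max\Big(0,\,n-\sum_{i=1}^sd_i-hd_1\Big)\right).$$
The minimum of $v_q(S(V,f))$, over all $f,g_1,\ldots,g_s$ with $\deg f\leq d$ and $\deg g_i\leq d_i$, is
$$\frac{\lceil m\rho(\omega)\rceil}{mp^{l-1}(p-1)}.$$
\end{mainthm}

For $l=d=1$ and $s\geq 1$, this number is $\max(0,\lceil(n-\sum d_i)/d_1\rceil)$. Taking $f=0$, we recover the theorem of Ax and Katz \cite{ax,ka}.

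Let us turn to the Artin-Schreier varieties $y^p-y=f(x_1,\ldots,x_n)$. Apart from a trivial factor, the zeta function of such a variety is the product of the $L$-functions $L(cf,T)$, $c\in\F_p^\times$, which are Galois conjugate. Call $f$ a \emph{Deligne polynomial} if its degree $d$ is prime to $p$ and its leading form defines a smooth projective hypersurface. Then $L(f,T)^{(-1)^{n+1}}$ is a polynomial \cite{de}, and we can speak of its $q$-adic Newton polygon.

\begin{mainthm}
\label{generic}
Let $d\geq 2$ be prime to $p$. For a Deligne polynomial of degree $d$ in $n$ variables, the first slope of this polygon is at least $\rho(n/d)/(p-1)$. Equality holds on a dense Zariski open subset of the space of such polynomials.
\end{mainthm}

Here is the idea of the proofs. In \cite{val}, formula (\ref{blache}) comes from a case by case study of the minimal solutions of the modular equation of \cite{msck}, through their supports. We keep the notion of support, but we do not classify solutions. We attach to a solution a periodic sequence of real numbers $y_j\geq\omega$ such that the $py_j-y_{j+1}$ are integers, whose sum over a period is the weight. For a given weight, $\min y_j$ is largest when these integers are spread as evenly as possible, and this gives the lower bound. Conversely, we lift the evenly spread sequence to a solution by a greedy construction.

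The extremal property used here is classical for words on two letters, where the evenly spread sequences are the Christoffel words; see Borel and Laubie \cite{bl}, Jenkinson \cite{je}, and the survey \cite{ag}. The staircase is known from the ordered orbits of the doubling map, see Bullett and Sentenac \cite{bs}. We prove the versions that we need.

\begin{mainrem}
The bound of Theorem \ref{polytope} is attained for large classes of polytopes (Propositions \ref{greedy} and \ref{others}), but not for all of them (Remark \ref{counter}). We do not determine the first vertex of the generic Newton polygon, which is done in \cite{val} for $n=1$.
\end{mainrem}

Section \ref{sec1} contains the link between valuations and the modular equation, and the properties of the staircase. Theorems \ref{degree}, \ref{polytope} and \ref{variety} are proved in Section \ref{sec2}. These two sections are self-contained. Section \ref{sec3} deals with Artin-Schreier varieties; there we deduce Theorem \ref{generic} with the help of a congruence from \cite{cong}.

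\section{Supports and the staircase}
\label{sec1}

We write $\N=\{0,1,\ldots\}$. The sum of the coordinates of a vector $v$ is $|v|$, and the sum of the base $p$ digits of an integer $u$ is $s_p(u)$.

\subsection{The modular equation}

The notions in this subsection come from \cite{msck,dens}. We add costs to them, in order to treat characters of order $p^l$.

Let $(e_\alpha)_{\alpha\in A}$ be a finite family in $\N^n$, not contained in a coordinate hyperplane; repetitions are allowed. Each index has a \emph{cost} $\kappa_\alpha\in\{1,p,\ldots,p^{l-1}\}$.

\begin{definition}
A \emph{solution} is a tuple $U=(u_\alpha)\in\{0,\ldots,q-1\}^A$ such that
$$\sum_Au_\alpha e_\alpha\in(q-1)\N_{>0}^n.$$
Its \emph{weight} is $s(U):=\sum_A\kappa_\alpha s_p(u_\alpha)$. We denote the least weight of a solution by $\sigma(m)$, or by $\sigma_D(m)$ when the family is a set $D$ and all costs are $1$.
\end{definition}

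Solutions exist, since we can take all $u_\alpha$ equal to $q-1$. The \emph{$p$-density} of $D$ is the infimum over $m$ of $\sigma_D(m)/(m(p-1))$.

For an integer $r>0$, let $\overline r$ be the element of $\{1,\ldots,q-1\}$ congruent to $r$ modulo $q-1$. We also set $\overline 0:=0$.

\begin{lemma}
\label{carry}
Let $r_0,\ldots,r_{m-1}\in\N$ and $r=\sum r_jp^j$. Then $\sum r_j\geq s_p(\overline r)$, with equality only when the $r_j$ are the digits of $\overline r$.
\end{lemma}

\begin{proof}
If some $r_j$ is at least $p$, subtract $p$ from it and add $1$ to $r_{j+1}$, the indices being read modulo $m$. This does not change $\overline r$, and it lowers $\sum r_j$ by $p-1$. After finitely many steps all the $r_j$ are less than $p$, and they are then the digits of $\overline r$.
\end{proof}

Let $U$ be a solution. Write the base $p$ expansions $u_\alpha=\sum_{j=0}^{m-1}u_{\alpha,j}p^{m-1-j}$, extend the digits to all $j\in\Z$ with period $m$, and set
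$$\xi_\alpha(j):=\sum_{i\geq 0}u_{\alpha,j+i}\,p^{-i-1},\qquad\varphi_U(j):=\sum_A\xi_\alpha(j)e_\alpha.$$
The map $\varphi_U$ is the \emph{support} of $U$. The definition gives
\begin{equation}
\label{digits}
\xi_\alpha(0)=\frac{u_\alpha}{q-1},\qquad p\xi_\alpha(j)-\xi_\alpha(j+1)=u_{\alpha,j},\qquad(p-1)\sum_{j=0}^{m-1}\xi_\alpha(j)=s_p(u_\alpha).
\end{equation}

\begin{lemma}
\label{support}
\begin{itemize}
\item[(i)] The support of a solution takes its values in $\N_{>0}^n$.
\item[(ii)] Let $v_0,\ldots,v_m\in\N_{>0}^n$ satisfy $v_m=v_0$ and $pv_j-v_{j+1}=\sum_Ac_{\alpha,j}e_\alpha$ for $0\leq j<m$, with all $c_{\alpha,j}$ in $\N$. Then $\sigma(m)\leq\sum_{\alpha,j}\kappa_\alpha c_{\alpha,j}$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{digits}), we have $\varphi_U(0)\in\N_{>0}^n$ and $p\varphi_U(j)-\varphi_U(j+1)\in\Z^n$. Hence all values of the periodic map $\varphi_U$ are integer vectors. The number $\xi_\alpha(j)$ is positive exactly when $u_\alpha$ is, so all these vectors have the same non zero coordinates. This gives (i).

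For (ii), put $c_\alpha:=\sum_jc_{\alpha,j}p^{m-1-j}$. The sum $\sum_Ac_\alpha e_\alpha$ telescopes to $(q-1)v_0$. Thus $(\overline{c_\alpha})$ is a solution, and Lemma \ref{carry} bounds its weight.
\end{proof}

\subsection{Valuations and weights}

Let $\ord$ be the valuation with $\ord(\zeta-1)=1$, so that $\ord q=mp^{l-1}(p-1)$. Write $\psi(z):=\zeta^{\Tr z}$ for $z\in\Z_q$. For $a\in k^A$, consider the sum
$$T(a):=\sum_{x\in k^n}\psi\Big(\sum_A\kappa_\alpha\hat a_\alpha\hat x^{e_\alpha}\Big).$$
The next result is the theorem of Moreno, Shum, Castro and Kumar when $l=1$. We follow their argument, combined with Stickelberger's theorem for characters of order $p^l$ (see \cite{stick}), whose short proof we include. We use the convention $0^0=1$.

\begin{proposition}
\label{msck}
We can write $T(a)=\sum_UC_U\hat a^U$, where $U$ runs over $\{0,\ldots,q-1\}^A$ and $\ord C_U\geq\sum_A\kappa_\alpha s_p(u_\alpha)$. Moreover
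$$\min_{a\in k^A}\ord T(a)=\min_U\ord C_U=\sigma(m).$$
\end{proposition}

\begin{proof}
Let $E(X)=\exp(\sum_{i\geq 0}X^{p^i}/p^i)=\sum\lambda_rX^r$ be the Artin-Hasse series. Its coefficients lie in $\Z_p$, and $\lambda_r=1/r!$ is a unit for $r<p$. For a cost $\kappa$, there is an element $\pi_\kappa\in\Z_p[\zeta]$ with $E(\pi_\kappa)=\zeta^\kappa$ and $\ord\pi_\kappa=\ord(\zeta^\kappa-1)=\kappa$.

For $z\in k$, taking logarithms shows that $\prod_{j=0}^{m-1}E(X\hat z^{p^j})=E(X)^{\Tr\hat z}$. We set $X=\pi_\kappa$ and expand. Since $\hat z^r=\hat z^{\overline r}$, we get
$$\psi(\kappa\hat z)=\sum_{u=0}^{q-1}c_\kappa(u)\hat z^u,\qquad c_\kappa(u)=\sum\lambda_{r_0}\cdots\lambda_{r_{m-1}}\pi_\kappa^{r_0+\cdots+r_{m-1}},$$
the last sum being over the $(r_j)\in\N^m$ with $\overline{\sum r_jp^j}=u$. By Lemma \ref{carry}, the digits of $u$ give the only term of least valuation. Hence $\ord c_\kappa(u)=\kappa s_p(u)$.

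Multiplying these expansions, we obtain $T(a)=\sum_UC_U\hat a^U$ with
$$C_U=\prod_Ac_{\kappa_\alpha}(u_\alpha)\sum_{x\in k^n}\hat x^{\sum u_\alpha e_\alpha}.$$
The Vandermonde matrix $(\hat z^u)_{z\in k,\,0\leq u<q}$ is invertible over $\Z_q$, and so are its tensor powers. Therefore the values $T(a)$ and the coefficients $C_U$ have the same least valuation.

The coefficient $C_U$ vanishes unless $q-1$ divides all coordinates of $\sum u_\alpha e_\alpha$. In this case, if $z(U)$ of these coordinates are zero, we have
$$\ord C_U=\sum_A\kappa_\alpha s_p(u_\alpha)+z(U)\ord q.$$
Assume $z(U)>0$. Choose a vanishing coordinate, and an index $\alpha$ such that this coordinate of $e_\alpha$ is positive. Then $u_\alpha=0$. Replacing $u_\alpha$ by $q-1$ adds $\kappa_\alpha m(p-1)\leq\ord q$ to the first term, and lowers $z(U)$. So the minimum is reached with $z(U)=0$, that is, at a solution.
\end{proof}

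\subsection{The staircase}

The series defining $\Phi$ converges uniformly on bounded sets, so $\Phi$ is right continuous. It is strictly increasing, and $\Phi(0)=0$. Since $\sum_{j\geq 1}jp^{-j-1}=(p-1)^{-2}$, we have
$$\Phi(t+1)=\Phi(t)+\frac{1}{p-1},\qquad\Phi(t)\leq\frac{t}{p-1},$$
with equality on the right exactly when $t\in\Z$. We also have $\Phi(t+t')\geq\Phi(t)+\Phi(t')$. It follows that $\rho$ is well defined, that $\rho(\omega)\leq t$ is equivalent to $\omega\leq\Phi(t)$, and that
\begin{equation}
\label{rules}
\rho\Big(\omega+\frac{1}{p-1}\Big)=\rho(\omega)+1,\qquad\rho(\omega+\omega')\leq\rho(\omega)+\rho(\omega'),
\end{equation}
\begin{equation}
\label{sandwich}
(p-1)\omega\leq\rho(\omega)\leq\lceil(p-1)\omega\rceil.
\end{equation}
The first inequality in (\ref{sandwich}) is strict unless $(p-1)\omega\in\Z$.

\begin{lemma}
\label{stair}
\begin{itemize}
\item[(i)] The equivalence (\ref{step}) holds.
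\item[(ii)] If $\omega\in\frac1d\N$, then $\rho(\omega)$ is rational, with denominator at most $1+2\log_pd$. If moreover $d\leq p$, then $\rho(\omega)=\lceil(p-1)\omega\rceil$.
\end{itemize}
\end{lemma}

\begin{proof}
Summation by parts gives $\Phi(t)=\sum_{j\geq 1}(\lfloor jt\rfloor-\lfloor(j-1)t\rfloor)p^{-j}$. For $t=a/b$ in lowest terms, the coefficients have period $b$, and $\Phi(t)=K/(p^b-1)$. The function $x\mapsto\lfloor jx\rfloor$ jumps at $t$ exactly when $b$ divides $j$. Thus the left limit of $\Phi$ at $t$ is
$$\Phi(t^-)=\Phi(t)-(p-1)\sum_{i\geq 1}p^{-ib-1}=\Phi(t)-\frac{p-1}{p(p^b-1)}.$$
As $\Phi$ is strictly increasing, $\rho(\omega)=t$ means $\Phi(t^-)\leq\omega\leq\Phi(t)$. This is (i).

For (ii), assume $t'<\rho(\omega)<t''$, where $t'=a'/b'$ and $t''=a''/b''$ are Farey neighbours, that is $a''b'-a'b''=1$. Then $\Phi(t')<\omega<\Phi(t''^-)$. The integer pairs $(i,j)$ with $j\geq 1$ and $jt'<i<jt''$ are the $r(a',b')+r'(a'',b'')$ with integers $r,r'\geq 1$. Hence
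$$\Phi(t''^-)-\Phi(t')=(p-1)\sum_{r,r'\geq 1}p^{-rb'-r'b''-1}=\frac{p-1}{p(p^{b'}-1)(p^{b''}-1)}.$$
On the other hand, looking at denominators, we find
$$\omega-\Phi(t')\geq\frac{1}{d(p^{b'}-1)},\qquad\Phi(t''^-)-\omega\geq\frac{1}{dp(p^{b''}-1)}.$$
Both differences are less than $\Phi(t''^-)-\Phi(t')$. We deduce
$$d>\frac{p(p^{b''}-1)}{p-1}\geq p^{b''},\qquad d>\frac{p^{b'}-1}{p-1}\geq p^{b'-1}.$$
Thus $d>p$ and $b'+b''<1+2\log_pd$. Now an irrational number lies between Farey neighbours with $b'+b''$ arbitrarily large, and a fraction of denominator $b\geq 2$ lies between Farey neighbours with $b'+b''=b$. This proves the first claim. It also shows that $\rho(\omega)$ is an integer when $d\leq p$, and (\ref{sandwich}) then gives its value.
\end{proof}

For $b\geq 1$, the fractions $\frac1b$ and $\frac{2}{2b+1}$ have respectively $K=1$ and $K=p^b+1$. So (\ref{step}) reads
\begin{equation}
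\label{twosteps}
\begin{aligned}
\rho(\omega)=\tfrac1b&\iff p^b-1\leq\tfrac1\omega\leq p^{b+1}-p,\\
\rho(\omega)=\tfrac{2}{2b+1}&\iff p^{b+1}-p+\tfrac{p-1}{p^b+1}\leq\tfrac1\omega\leq p^{b+1}-1-\tfrac{p-1}{p^{b+1}+1}.
\end{aligned}
\end{equation}
Together with the last assertion of Lemma \ref{stair}, this shows that $\rho(1/d)/(p-1)$ is given by (\ref{blache}).

\subsection{Periodic sequences}

The following lemma explains why $\Phi$ appears. Note that in its first part the integers $w_j$ may have any size and any sign; we need this for sums over varieties.

\begin{lemma}
\label{cycle}
\begin{itemize}
\item[(i)] Let $(y_j)_{j\in\Z}$ be a real sequence of period $m$ such that all $w_j:=py_j-y_{j+1}$ are integers. Set
$$W:=\sum_{j=0}^{m-1}w_j=(p-1)\sum_{j=0}^{m-1}y_j.$$
If $y_j\geq\omega\geq 0$ for all $j$, then $W\geq\lceil m\rho(\omega)\rceil$.
\item[(ii)] For any $\omega\geq 0$, there is such a sequence with $W=\lceil m\rho(\omega)\rceil$, and with $w_j\geq 0$ and $y_j\geq y_0\geq\omega$ for all $j$.
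\end{itemize}
\end{lemma}

\begin{proof}
For a periodic sequence $(w_j)$, the equations $py_j-y_{j+1}=w_j$ have a unique periodic solution, namely
\begin{equation}
\label{abel}
y_j=\sum_{i\geq 0}\frac{w_{j+i}}{p^{i+1}}=(p-1)\sum_{i\geq 1}\frac{w_j+\cdots+w_{j+i-1}}{p^{i+1}}.
\end{equation}

In case (i), put $t:=W/m$. The sequence $B_j:=w_0+\cdots+w_{j-1}-jt$, $j\geq 0$, has period $m$. Choose $j$ for which it is maximal. For any $i\geq 1$ we get $w_j+\cdots+w_{j+i-1}\leq it$. The left hand side is an integer, so it is at most $\lfloor it\rfloor$. Now (\ref{abel}) gives $\omega\leq y_j\leq\Phi(t)$. Hence $t\geq\rho(\omega)$, and we conclude since $W$ is an integer.

For (ii), put $t:=\lceil m\rho(\omega)\rceil/m$ and $w_j:=\lfloor(j+1)t\rfloor-\lfloor jt\rfloor$. These integers are non negative, they have period $m$, and their sum over a period is $mt$. Define $y_j$ by (\ref{abel}). We have
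$$w_j+\cdots+w_{j+i-1}=\lfloor(j+i)t\rfloor-\lfloor jt\rfloor\geq\lfloor it\rfloor,$$
with equality for $j=0$. Thus $y_j\geq y_0=\Phi(t)\geq\omega$.
\end{proof}

\section{The least weight of a solution}
\label{sec2}

In the first two subsections we take $l=1$. Then all costs are $1$, and $\ord=m(p-1)v_q$.

\subsection{The case of a polytope}

Let $D\subset\N^n$ be a finite set, not contained in a coordinate hyperplane. Let $\Delta$ be the convex hull of $D\cup\{0\}$, and $\omega:=\omega(\Delta)$.

\begin{proposition}
\label{lower}
For any $m\geq 1$, we have $\sigma_D(m)\geq\lceil m\rho(\omega)\rceil$.
\end{proposition}

\begin{proof}
Let $U$ be a solution, and set $y_j:=\sum_{e\in D}\xi_e(j)$. By convexity, $\varphi_U(j)$ lies in $y_j\Delta$. By Lemma \ref{support} (i) it has positive integer coordinates, so $y_j\geq\omega$. From (\ref{digits}), the $py_j-y_{j+1}$ are integers, and their sum over a period is $s(U)$. We conclude with Lemma \ref{cycle} (i).
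\end{proof}

Theorem \ref{polytope} follows from Propositions \ref{msck} and \ref{lower}, applied to the set of exponents of $f$.

We now construct solutions. Let $\Lambda$ be the monoid of lattice points in the cone spanned by $\Delta$. For $v\in\Lambda$, put $\nu(v):=\min\{t\geq 0,\ v\in t\Delta\}$. The function $\nu$ is subadditive and homogeneous, and it vanishes only at $0$.

\begin{definition}
We call $\Delta$ \emph{Euclidean} if any $v\in\Lambda$ can be written $v=e+r$, with $e\in\Delta\cap\Z^n$, $r\in\Lambda$ and $\nu(r)\leq\max(0,\nu(v)-1)$.
\end{definition}

\begin{proposition}
\label{greedy}
If $\Delta$ is Euclidean and $D=\Delta\cap\Z^n$, then $\sigma_D(m)=\lceil m\rho(\omega)\rceil$ for any $m\geq 1$.
\end{proposition}

\begin{proof}
Choose $v_0\in\Lambda\cap\N_{>0}^n$ with $\nu(v_0)=\omega$, and take $(y_j)$, $(w_j)$ as in Lemma \ref{cycle} (ii). We construct $r_0,\ldots,r_m\in\Lambda$, starting from $r_0=0$, such that
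\begin{equation}
\label{remainder}
\nu(r_j)\leq y_j-y_0.
\end{equation}
Assume that $r_j$ has been found. Since $\omega\leq y_0$, we have
$$\nu\big((p-1)v_0+pr_j\big)\leq(p-1)y_0+p(y_j-y_0)=w_j+(y_{j+1}-y_0).$$
Apply the Euclidean property $w_j$ times. We get
$$(p-1)v_0+pr_j=E_j+r_{j+1},$$
where $E_j$ is a sum of $w_j$ elements of $D$, and $r_{j+1}\in\Lambda$ satisfies $\nu(r_{j+1})\leq\max(0,y_{j+1}-y_0)$. As $y_{j+1}\geq y_0$, this is (\ref{remainder}) for $j+1$.

Since $y_m=y_0$, inequality (\ref{remainder}) forces $r_m=0$. The vectors $v_j:=v_0+r_j$ lie in $\N_{>0}^n$, and they satisfy $v_m=v_0$ and $pv_j-v_{j+1}=E_j$. Lemma \ref{support} (ii) gives $\sigma_D(m)\leq\sum_{j=0}^{m-1}w_j=\lceil m\rho(\omega)\rceil$. The reverse inequality is Proposition \ref{lower}.
\end{proof}

\subsection{The case of total degree}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $D:=\{e\in\N^n,\ |e|\leq d\}$. Here $\Lambda=\N^n$, $\nu(v)=|v|/d$ and $\omega=n/d$. For any $v\in\N^n$, there is some $e\in\N^n$ with $v-e\in\N^n$ and $|e|=\min(d,|v|)$. Thus $\Delta$ is Euclidean. By Propositions \ref{msck} and \ref{greedy}, the least value of $\ord S(f)$ is $W:=\lceil m\rho(n/d)\rceil$, as announced.

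Now let $d\geq 2$. By Proposition \ref{msck}, the reduction of $S(f)/(\zeta_p-1)^W$ modulo the maximal ideal is given by a non zero polynomial $H$ in the coefficients of $f$. It has degree less than $q$ in each variable, and by (\ref{sandwich}) its monomials $a^U$ satisfy
$$\sum_Ds_p(u_e)\leq W\leq mn(p-1).$$
Let $a_1,\ldots,a_n$ be the coefficients of $x_1^d,\ldots,x_n^d$. Assume that no polynomial of degree $d$ reaches the minimum. Then $H$ vanishes as soon as some $a_i$ is non zero, so that $H=H_0\prod_{i=1}^n(1-a_i^{q-1})$ for a polynomial $H_0$ in the other coefficients. Since $s_p(q-1)=m(p-1)$, the above inequality forces $H_0$ to be constant. Hence $H$ does not vanish at $f=x_1$. This contradicts $S(x_1)=0$.
\end{proof}

Since $\rho(n/d)$ is rational, we obtain the following.

\begin{corollary}
\label{density}
The $p$-density of $\{e\in\N^n,\ |e|\leq d\}$ is $\delta(p,n,d):=\rho(n/d)/(p-1)$. There is a polynomial $f$ of degree at most $d$ over $\F_{p^m}$ with $v_q(S(f))=\delta(p,n,d)$ exactly when $m$ is a multiple of the denominator of $\rho(n/d)$.
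\end{corollary}

\begin{remark}
A product of Euclidean polytopes is Euclidean, since its function $\nu$ is the maximum of those of the factors. So if the variables are divided into blocks of sizes $n_i$, and $f$ has degree at most $d_i$ in the $i$-th block, the least valuation is given by the formula of Theorem \ref{degree}, with $\max_in_i/d_i$ in place of $n/d$.
\end{remark}

Theorem \ref{polytope} is sharp in two further situations. The second one extends (\ref{blache}) to polytopes of any shape.

\begin{proposition}
\label{others}
Let $D=\Delta\cap\Z^n$. We have $\sigma_D(m)=\lceil m\rho(\omega)\rceil$ for all $m$ in each of the following cases:
\begin{itemize}
\item[(i)] the number $c=\rho(\omega)$ is an integer, and every lattice point of $c\Delta$ is a sum of $c$ elements of $D$;
\item[(ii)] the integer $d=\lfloor 1/\omega\rfloor$ is at least $p-1$, and is not of the form $p^b-p$ or $p^b-2$ with $b\geq 2$.
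\end{itemize}
\end{proposition}

\begin{proof}
Only the upper bound has to be shown. Choose $v_0\in\N_{>0}^n\cap\omega\Delta$. In case (i), the vector $(p-1)v_0$ lies in $c\Delta$ by (\ref{sandwich}), and we apply Lemma \ref{support} (ii) to the constant sequence $v_j=v_0$.

In case (ii), the set $D$ contains $v_0,2v_0,\ldots,dv_0$. Any solution for $\{1,\ldots,d\}$ therefore gives a solution for $D$ with the same weight, and $\sigma_D(m)\leq\lceil m\rho(1/d)\rceil$. The hypothesis on $d$ ensures that $[d,d+1]$ is contained in one of the intervals in (\ref{twosteps}). Thus $\rho(1/d)=\rho(\omega)$.
\end{proof}

\begin{remark}
\label{counter}
Some hypothesis on $\Delta$ is needed. Take $q=8$, and the triangle with vertices $(0,0)$, $(3,2)$, $(2,3)$. Its other lattice points are $(1,1)$ and $(2,2)$. We have $\omega=\frac25$ and $\rho(\omega)=\frac23$, so Proposition \ref{lower} gives $\sigma_D(3)\geq 2$. Modulo $7$, the vectors $2^je$ with $0\neq e\in D$ are
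$$(1,1),\ (2,2),\ (4,4),\ (3,2),\ (6,4),\ (5,1),\ (2,3),\ (4,6),\ (1,5).$$
No two of them add up to zero, hence $\sigma_D(3)\geq 3$.
\end{remark}

\subsection{The case of a variety}

\begin{proof}[Proof of Theorem \ref{variety}]
Put $P:=p^{l-1}$, so that $\ord q=mP(p-1)$. The map $z\mapsto\psi(Pz)$ induces a non trivial additive character of $k$. Let $\hat g_i$ be obtained from $g_i$ by taking the Teichm\"uller lifts of its coefficients. By orthogonality,
$$q^sS(V,f)=\sum_{(x,z)\in k^{n+s}}\psi\Big(f(\hat x)+P\sum_{i=1}^s\hat z_i\,\hat g_i(\hat x)\Big).$$
Modulo $p^l$, each coefficient of $f$ has the form $\sum_{i<l}p^i\hat a_i$. Thus, when $f$ and the $g_i$ vary, the right hand side runs over the sums $T(a)$ for the following family $A=A_0\sqcup\cdots\sqcup A_s$ in $\N^{n+s}$:
\begin{itemize}
\item $A_0$ consists of the exponents of the $x^e$, $|e|\leq d$, each taken once with every cost $1,p,\ldots,P$;
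\item for $1\leq i\leq s$, $A_i$ consists of the exponents of the $z_ix^e$, $|e|\leq d_i$, with cost $P$.
\end{itemize}
By Proposition \ref{msck}, we have to show that $\sigma(m)=\lceil m\rho(\omega)\rceil+s\ord q$.

We begin with the lower bound. Let $U$ be a solution, and set
$$X(j):=\sum_{A_0}\kappa_\alpha\xi_\alpha(j),\qquad h_i(j):=\sum_{A_i}\xi_\alpha(j),\qquad h(j):=\sum_{i=1}^s(h_i(j)-1).$$
The number $h_i(j)$ is the coordinate of $\varphi_U(j)$ corresponding to $z_i$. It is a positive integer by Lemma \ref{support} (i), and $h(j)\in\N$. Adding the first $n$ coordinates of $\varphi_U(j)$, we get
$$n\leq dX(j)+\sum_{i=1}^sd_ih_i(j)\leq dX(j)+\sum_{i=1}^sd_i+d_1h(j).$$
Since $X(j)\geq 0$, the definition of $\omega$ shows that $y_j:=X(j)+Ph(j)$ is at least $\omega$. From (\ref{digits}), the $py_j-y_{j+1}$ are integers, and
$$s(U)=(p-1)\sum_{j=0}^{m-1}(y_j+Ps)=(p-1)\sum_{j=0}^{m-1}y_j+s\ord q.$$
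The lower bound now comes from Lemma \ref{cycle} (i).

For the upper bound, choose $h$ giving the minimum that defines $\omega$; note that $h=0$ if $s=0$. Then $\omega=Ph+n'/d$, with $n':=\max(0,n-\sum d_i-hd_1)$. If $n'>0$, Proposition \ref{greedy} gives a solution for the variables $x_1,\ldots,x_{n'}$ alone. It uses only elements of $A_0$ of cost $1$, and has weight $\lceil m\rho(n'/d)\rceil$. If $n'=0$, we use no element of $A_0$.

There remain $n-n'\leq\sum d_i+hd_1$ of the variables $x_j$. If $s\geq 1$, divide them into $s+h$ blocks, possibly empty. Among these, $h+1$ blocks have size at most $d_1$ and are attached to the index $1$. For each $i\geq 2$, one block has size at most $d_i$ and is attached to $i$. For every block $B$, attached to $i$ say, give the value $q-1$ to the unknown corresponding to $z_i\prod_{j\in B}x_j$. Set the remaining unknowns equal to zero. We obtain a solution for $A$, of weight at most
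$$\lceil m\rho(n'/d)\rceil+(h+s)mP(p-1).$$
By (\ref{rules}), we have $\rho(\omega)=\rho(n'/d)+hP(p-1)$. So this number is $\lceil m\rho(\omega)\rceil+s\ord q$.
\end{proof}

\section{Some consequences for Artin-Schreier varieties}
\label{sec3}

We come back to $l=1$ and $f\in k[x_1,\ldots,x_n]$ of degree at most $d$, and we write $\delta:=\delta(p,n,d)$. Let $X_f$ be the affine variety $y^p-y=f(x)$. If $S_r(f)$ is the sum of $f$ over $\F_{q^r}$, we set
$$L(f,T):=\exp\Big(\sum_{r\geq 1}S_r(f)\frac{T^r}{r}\Big).$$
When $f$ is a Deligne polynomial of degree $d$, the function $L(f,T)^{(-1)^{n+1}}$ is a polynomial of degree $(d-1)^n$, whose reciprocal roots have all their complex absolute values equal to $q^{n/2}$ \cite[8.4 and 8.5]{de}.

\subsection{Numbers of points}

\begin{corollary}
The largest power of $p$ dividing $\#X_f(k)$ for all $f$ of degree at most $d$ is $p^{\lceil m\delta\rceil}$.
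\end{corollary}

\begin{proof}
We have $\#X_f(k)=q^n+\Tr_{\Q_p(\zeta_p)/\Q_p}S(f)$. Adding constants to $f$ multiplies $S(f)$ by arbitrary powers of $\zeta_p$. So by Theorem \ref{degree}, the sums $S(f)$ span over $\Z_p$ the ideal generated by $(\zeta_p-1)^W$, where $W=\lceil m(p-1)\delta\rceil$. The extension is totally and tamely ramified of degree $p-1$. Hence the trace of this ideal is generated by $p^{\lceil W/(p-1)\rceil}=p^{\lceil m\delta\rceil}$. It remains to note that $\delta\leq n$, and that $\#X_f(k)=q^n$ for $f=x_1$.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}

We use the following case of Blache's congruence \cite[Theorem 1]{cong}. Let $D\subset\N^n$ be a finite set, not contained in a coordinate hyperplane, with $p$-density $\delta$. For $I\subset\{1,\ldots,n\}$, let $\delta_I$ be the $p$-density of the set of elements of $D$ supported on $I$, seen as a subset of $\N^I$. Assume
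\begin{equation}
\label{strict}
\delta_I+n-\#I>\delta\quad\textrm{for every proper subset } I.
\end{equation}
Then there is a square matrix $M$, whose entries are polynomials over $\F_p$ in variables indexed by $D$, with the following property. Let $f=\sum_Da_ex^e$ have its coefficients in $\F_q$, $q=p^m$, and let $\pi$ be Dwork's root of $X^{p-1}+p$. The series $L(f,\pi^{-m(p-1)\delta}T)$ has integral coefficients, and its reduction modulo the maximal ideal is
\begin{equation}
\label{congruence}
\det\big(\mathbf I-TM_m(a)\big)^{(-1)^{n+1}},\qquad\textrm{where } M_j(a):=M(a^{p^{j-1}})\cdots M(a^p)M(a).
\end{equation}

\begin{proof}[Proof of Theorem \ref{generic}]
The constant term of $f$ has no effect on valuations, so we take $D=\{e\in\N^n,\ 1\leq|e|\leq d\}$. We first check (\ref{strict}). We have $\rho(1/d)<p-1$. For odd $p$ this comes from (\ref{sandwich}), and for $p=2$ it comes from (\ref{twosteps}), since then $d\geq 3$. By Corollary \ref{density} and (\ref{rules}), we get for $\#I=i<n$
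$$\delta\leq\frac{\rho(i/d)+(n-i)\rho(1/d)}{p-1}<\delta_I+n-i.$$

Let $f$ be a Deligne polynomial. From (\ref{congruence}), its first slope is at least $\delta$, with equality exactly when $M_m(a)$ is not nilpotent. Let $N$ be the size of $M$. The matrix $M_m(a)$ is that of the $m$-th iterate of the semi-linear map $v\mapsto(M(a)v)^{1/p}$ on $k^N$. Such a map is nilpotent if and only if its $N$-th iterate vanishes. Thus $M_m(a)$ fails to be nilpotent exactly when $M_N(a)\neq 0$. This condition defines a Zariski open subset $\mathcal U$ of the space of all coefficients, which does not depend on $m$.

It remains to see that $\mathcal U$ is not empty. By Corollary \ref{density}, there are an integer $m$ and a polynomial $f$ over $\F_{p^m}$, with exponents in $D$, such that $v_q(S(f))=\delta$. Comparing the coefficients of $T$ in (\ref{congruence}), we see that $M_m(a)$ has non zero trace. So $f$ lies in $\mathcal U$. Since the space of coefficients is irreducible, $\mathcal U$ meets the open set of Deligne polynomials in a dense open subset.
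\end{proof}

\subsection{Supersingular families}

Call a Deligne polynomial \emph{supersingular} when all the slopes of its Newton polygon are equal to $n/2$. We end with the list of the cases where this holds for the whole family. For $n=1$, it can already be read from \cite{sz,sz2,val}.

\begin{corollary}
Let $d\geq 2$ be prime to $p$. All Deligne polynomials of degree $d$ in $n$ variables over $\overline{\F}_p$ are supersingular if and only if $d=2$, or $(p,n,d)$ is one of
$$(2,1,3),\ (2,1,5),\ (2,2,3),\ (3,1,4),\ (3,1,5),\ (5,1,3).$$
\end{corollary}

\begin{proof}
The product of the reciprocal roots lies in $\Q(\zeta_p)$, which has only one place above $p$. So it has the same valuation as its complex conjugate, and the mean slope is $n/2$. Put $c:=(p-1)n$. By Theorem \ref{generic}, the condition to be studied is $\rho(n/d)\geq c/2$. It holds for $d=2$ by (\ref{sandwich}). For $d\geq 3$, it implies $\lceil c/d\rceil\geq c/2$, hence $c\in\{1,2,4\}$.

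If $c=1$, then $p=2$ and $n=1$, and (\ref{twosteps}) turns the condition into $d\leq 6$. If $c=2$, it becomes $d\leq np(p-1)$, that is $d\leq 4$ for $(p,n)=(2,2)$, and $d\leq 6$ for $(p,n)=(3,1)$. If $c=4$, we must have $d=3$, so $(p,n)$ is $(5,1)$ or $(2,4)$. In the first case $\rho(1/3)=2$. In the second, $\rho(4/3)=1+\rho(1/3)=3/2<2$.
\end{proof}

\end{document}
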